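\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathrm{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\TC{\mathrm{TC}}

\title{Symmetric topological complexity of projective spaces: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez and Landweber showed that, outside a few low dimensions, the
symmetric topological complexity of a real projective space exceeds its
embedding dimension by one. To reach the range where Haefliger's embedding
theorem applies, their proof quotes several deep nonimmersion theorems and
Davis's tables. We give a proof that quotes none of these. They are replaced
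by one Euler class relation, which is tested by expanding a geometric series.
\end{abstract}

\section{Main result}\label{main}
The classical immersion and embedding problems for the real projective space
$\P^r$ both have translations into the language of motion planning. Farber,
Tabachnikov and Yuzvinsky~\cite{FTY} found the one for immersions. The one for
embeddings, which uses the symmetric invariant of Farber and Grant~\cite{FG},
is due to Gonz\'alez and Landweber~\cite{GL}. This note simplifies the proof
of the latter. We first fix the terminology.

\medskip
Let $F(\P^r,2)$ and $B(\P^r,2)$ be the spaces of ordered and of unordered pairs
of distinct points of $\P^r$. A \emph{symmetric planner} over an open set
$U\subset B(\P^r,2)$ assigns continuously, to each ordered pair $(L,L')$ lying
over $U$, a path from $L$ to $L'$, in such a way that $(L',L)$ receives the
reversed path. Equivalently, it is a section over $U$ of the end-point
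fibration of paths taken up to reversal.

\begin{definition}[\cite{FG}]
The symmetric topological complexity $\TC^S(\P^r)$ is one more than the least
number of open sets that cover $B(\P^r,2)$ and carry symmetric planners.
\end{definition}

Write $E(r)$ for the least $d$ such that $\P^r$ embeds smoothly in $\R^d$.

\begin{theorem}[Gonz\'alez--Landweber]\label{mainT}
If $r>15$ or $r\in\{1,2,4,8,9,13\}$, then $\TC^S(\P^r)=E(r)+1$.
\end{theorem}

As in~\cite{GL}, both sides are compared with the \emph{level} $\ell(r)$. This
is the least $d$ for which there is a map $\phi\colon F(\P^r,2)\to S^{d-1}$
with $\phi(L',L)=-\phi(L,L')$.

\begin{theorem}[Gonz\'alez--Landweber]\label{level}
For every $r\ge1$, $\TC^S(\P^r)=\ell(r)+1$.
\end{theorem}

Theorem~\ref{level} is elementary, and Haefliger's theorem gives
$\ell(r)=E(r)$ as soon as $2\ell(r)\ge3(r+1)$. The difficulty lies in this
inequality. In~\cite{GL} it is converted, by means of~\cite{FG,FTY,AGJ}, into a
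statement about immersions. That statement is then checked case by case against
Davis's strong nonimmersion theorem~\cite{Davis}, the nonimmersion theorems
collected in~\cite{AGJ}, and the tables~\cite{tables}.

Here the inequality is proved directly. An embedding in too low a dimension
gives a relation between cobordism Euler classes. The relation forces a certain
coefficient of the power series
$$\frac{(z-x)^n}{2-xz(z-x)}$$
to be an integer, and a glance at that coefficient shows that it is not one.
Apart from Haefliger's theorem, only textbook results are used.

\medskip
Section~\ref{bisectors} proves Theorem~\ref{level}. Section~\ref{metastable}
derives Theorem~\ref{mainT} from a nonembedding statement, which is proved in
Section~\ref{euler}. Section~\ref{relation} compares the argument with earlier
work and records the sources of its ideas.

\section{Bisectors}\label{bisectors}
An \emph{ordering} over an open set $U\subset B(\P^r,2)$ is a section over $U$
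of the double cover $F(\P^r,2)\to B(\P^r,2)$. It is standard that $\ell(r)$ is
the least number of open sets that cover $B(\P^r,2)$ and carry orderings.
Indeed, each coordinate of a map $\phi$ orders, by its sign, the pairs on which
it is nonzero. Conversely, an ordering is an antisymmetric function with values
$\pm1$, and $d$ of these, weighted by a partition of unity, are the coordinates
of an antisymmetric map to $\R^d-\{0\}$.

\begin{proof}[Proof of Theorem~\ref{level}]
Two distinct lines $L=[v]$ and $L'=[w]$, with $v,w\in S^r$, have two
perpendicular bisectors $[v+w]$ and $[v-w]$. Passing to bisectors defines a
continuous map $b\colon B(\P^r,2)\to B(\P^r,2)$. Since $b^{-1}$ takes open
covers to open covers, it is enough to show that each of the two structures
over $U$ yields the other over $b^{-1}(U)$. Let $\{L,L'\}\in b^{-1}(U)$.

Given an ordering over $U$, choose $v$ and $w$ so that $[v+w]$ is the first
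bisector. This fixes $(v,w)$ up to a common sign, and
$t\mapsto[(1-t)v+tw]$ defines a symmetric planner.

Given a symmetric planner over $U$, lift its path between the two bisectors to
a path $\gamma$ in $S^r$. The quadratic form
$q=\langle\,\cdot\,,\gamma(0)\rangle\langle\,\cdot\,,\gamma(1)\rangle$ depends
neither on the lift nor on the direction of travel. It is a nonzero multiple of
$\langle\,\cdot\,,v\rangle^2-\langle\,\cdot\,,w\rangle^2$, so
$q(v)=-q(w)\ne0$. Putting first the line on which $q$ is positive defines an
ordering.
\end{proof}

\section{Haefliger's metastable range}\label{metastable}
An embedding $f\colon\P^r\to\R^d$ gives an antisymmetric map to $S^{d-1}$, the
direction of $f(L)-f(L')$. Hence $\ell(r)\le E(r)$. The existence part
of~\cite[Th\'eor\`eme~$1'$]{Haefliger}, applied to $\P^r$, is a partial
converse.

\begin{theorem}[Haefliger]\label{haefliger}
If $d\ge\ell(r)$ and $2d\ge3(r+1)$, then $\P^r$ embeds smoothly in $\R^d$.
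\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainT}]
By Theorem~\ref{level}, what remains to be shown is $E(r)\le\ell(r)$. For
$r\ge8$ this is Theorem~\ref{haefliger} with $d=\ell(r)$, which applies by
Proposition~\ref{range} below. For $r\in\{1,2,4\}$ it follows from Whitney's
bound $E(r)\le2r$ and Lemma~\ref{small} at the end of this section.
\end{proof}

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. The proof
of the next result occupies Section~\ref{euler}.

\begin{proposition}\label{nonembedding}
Let $m\ge1$, and put $a=m+\alpha(m)-1$ and $n=2m-\alpha(m)$.
\begin{enumerate}
\item[\rm(a)] $\P^{2a}$ does not embed smoothly in $\R^{2n+1}$.
\item[\rm(b)] If $m$ is even and $\alpha(m)=2$, then neither does $\P^{2a-1}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{range}
If $r>15$ or $r\in\{8,9,13\}$, then $2\ell(r)\ge3(r+1)$.
\end{proposition}

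\begin{proof}
It suffices to find $s\le r$ and $d$ such that $\P^s$ does not embed smoothly
in $\R^d$ and
\begin{equation}\label{sd}
2d\ge3(s+1),\qquad 2(d+1)\ge3(r+1).
\end{equation}
For then $\ell(s)\ge d+1$ by Theorem~\ref{haefliger}, and $\ell(r)\ge\ell(s)$
because $\P^s\subset\P^r$. When $r<32$, Proposition~\ref{nonembedding} supplies
the following pairs, with part~(b) used for $m=6,10,12$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$r$ & 8, 9 & 13 & 16--20 & 21--24 & 25--29 & 30, 31\\ \hline
$m$ & 4 & 6 & 8 & 10 & 12 & 13\\ \hline
$(s,d)$ & $(8,15)$ & $(13,21)$ & $(16,31)$ & $(21,37)$ & $(25,45)$ & $(30,47)$\\ \hline
\end{tabular}
\end{center}

When $r\ge32$, take the largest $m$ for which $s=2m+2\alpha(m)-2$ is at most
$r$, and use part~(a), with $d=4m-2\alpha(m)+1$. Then $m\ge16$, and $r\le s+3$
since $\alpha(m+1)\le\alpha(m)+1$. Moreover $m>5\alpha(m)$: this is clear if
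$\alpha(m)\le3$, while $m\ge23$ if $\alpha(m)=4$, and $m\ge2^{\alpha(m)}-1$
settles $\alpha(m)\ge5$. Hence $2d-3s=2m-10\alpha(m)+8\ge10$, which
gives~(\ref{sd}).
\end{proof}

The three smallest cases need only mod $2$ cohomology.

\begin{lemma}\label{small}
If $r\in\{1,2,4\}$, then $\ell(r)\ge2r$.
\end{lemma}

\begin{proof}
View $\R^{r+1}$ as the polynomials of degree at most $r$, with
$\langle f,g\rangle=\int_{-1}^1fg$. Let $W\cong\R^{2r}$ consist of the
polynomials of degree at most $2r$ with integral zero. The pairs of
perpendicular lines form a closed $(2r-1)$-manifold $N\subset B(\P^r,2)$, and
multiplication gives a map $\mu\colon N\to\P(W)=\P^{2r-1}$.

The Legendre polynomial of degree $2r$ lies in $W$ and has $2r$ distinct real
roots. It therefore has $\frac12\binom{2r}r$ preimages, that is, $1$, $3$ or
$35$. These are regular points, because for coprime $f,g$ of degree $r$ the
derivative $(\dot f,\dot g)\mapsto\dot fg+f\dot g$ reaches every polynomial of
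degree at most $2r$. So $\mu$ has nonzero degree mod~$2$, and the pullback
$\omega\in H^1(N;\Z/2)$ of the generator satisfies $\omega^{2r-1}\ne0$.

If $U$ carries a symmetric planner, the product $\gamma(0)\gamma(1)$ of the
ends of the lifted path lifts $\mu$ to $W-\{0\}$ over $U\cap N$. Thus $\omega$
vanishes on $U\cap N$, and $2r-1$ such sets cannot cover $N$. Now apply
Theorem~\ref{level}.
\end{proof}

\section{Euler classes and a geometric series}\label{euler}
Let $F$ be the formal group law of complex cobordism $MU$, let $\iota(t)$ be
its inverse series, and write $F(t,t)=t\,p(t)$. We need only one property of
the series~$p$.

\begin{lemma}\label{cubic}
There is a ring homomorphism $MU^*\to\Z[u]$ under which $p(t)$ becomes a
multiple of $t^3-ut+2$ in $\Z[u][[t]]$.
\end{lemma}

\begin{proof}
By Quillen's theorem~\cite{Quillen}, every commutative one-dimensional formal
group law over a commutative ring is the image of $F$ under a ring homomorphism
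from $MU^*$. Take the law over $\Z[u]$ of the Weierstrass curve
$Y^2+uXY+Y=X^3$. In the coordinates $t=-X/Y$ and $w=-1/Y$
of~\cite[Section~IV.1]{Silverman}, one has $w\in t^3\Z[u][[t]]$ and
$$w=t^3+utw+w^2,\qquad \iota(t)=\frac{t}{ut+w-1}.$$
Put $c=2-ut-w$. These two equations can be rewritten as
$$c\,(1+w)=t^3-ut+2,\qquad t-\iota(t)=\frac{tc}{c-1},$$
where $1+w$ and $c-1$ are units. The lemma follows, since
$t\,p(t)=F(t,t)-F(t,\iota(t))$ is divisible by $t-\iota(t)$.
\end{proof}

Let $\xi$ be the Hopf line bundle over $\P^{2a}$, and let $T(\beta)$ denote the
Thom space of a vector bundle $\beta$.

\begin{proposition}\label{key}
Let $a$ and $n$ be as in Proposition~\ref{nonembedding}. No real vector bundle
$\beta$ over $\P^{2a}$ has both of the following properties:
\begin{enumerate}
\item[\rm(i)] $\beta\oplus2a\xi$ is trivial of rank $2n+2$;
\item[\rm(ii)] the zero section induces the zero map
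$\widetilde{MU}{}^*(T(\beta))\to MU^*(\P^{2a})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be the Hopf line bundle over $\P^\infty$, and let $x$ and $y$ be
the $MU$ Euler classes of $\xi\otimes\C$ and $\lambda\otimes\C$. Recall that
$$Q:=MU^*(\P^{2a})=\frac{MU^*[x]}{(x^{a+1},\,xp(x))},\qquad
MU^{\rm even}(\P^{2a}\times\P^\infty)=\frac{Q[[y]]}{(yp(y))}.$$
These come from the Gysin sequences of the circle bundles
$\P^{2a+1}\to\C\P^a$ and $\P^{2a}\times\P^\infty\to\P^{2a}\times\C\P^\infty$.
(The Atiyah--Hirzebruch spectral sequence identifies $Q$ with the even part of
$MU^*(\P^{2a+1})$.)

\medskip\noindent\emph{The relation.}
Suppose that $\beta$ exists. Tensoring (i) with $\lambda$ gives
$$(\beta\otimes\lambda)\oplus2a(\xi\otimes\lambda)\cong(2n+2)\lambda$$
over $\P^{2a}\times\P^\infty$. The bundles $2a(\xi\otimes\lambda)$ and
$(2n+2)\lambda$ are complex, with Euler classes $F(x,y)^a$ and $y^{n+1}$. By
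the Thom isomorphism, the Thom class of the second is the product of the Thom
class of the first with an even-degree class in
$\widetilde{MU}{}^*(T(\beta\otimes\lambda))$. Let $G\in Q[[y]]$ represent the
restriction of the latter class to the zero section. Then
$$y^{n+1}\equiv G(y)\,F(x,y)^a \pmod{yp(y)}.$$
By (ii), $G(0)=0$, so a factor $y$ can be cancelled throughout in $Q[[y]]$.
Also $x=\iota(x)$ in $Q$, so $F(x,y)=F(\iota(x),y)$ is divisible by $y-x$.
Therefore
\begin{equation}\label{relationeq}
y^n\in\bigl((y-x)^a,\;p(y)\bigr)\subset Q[[y]].
\end{equation}

\medskip\noindent\emph{Specialization.}
Consider the ring
$$R=\Z[x,z]\big/\bigl(x^{a+1},\;z^a,\;2-xyz\bigr),\qquad\text{where } y=z-x.$$
Map $MU^*$ to $R$ by Lemma~\ref{cubic}, setting $u=x^2+xy+y^2$. At $t=x$ and at
$t=y$, the cubic $t^3-ut+2$ takes the value $2-xy(x+y)=0$. Since $x$ and $y$
are nilpotent in $R$, power series can be evaluated at them, and
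$p(x)=p(y)=0$. So there is a ring homomorphism $Q[[y]]\to R$ sending $x$ to $x$
and $y$ to $y$. In $R$ we have $y-x=z-2x=z(1-x^2y)$, whence $(y-x)^a=0$.
Thus~(\ref{relationeq}) gives $y^n=0$ in $R$.

\medskip\noindent\emph{The coefficient.}
We have shown that $y^n\equiv(2-xyz)h$ modulo $(x^{a+1},z^a)$ for some
$h\in\Z[x,z]$. Divide by $2-xyz$, which is a unit in $\mathbb{Q}[[x,z]]$. It
follows that the coefficient of $x^az^{a-1}$ in
$$\frac{y^n}{2-xyz}=\sum_{j\ge0}\frac{x^jz^j(z-x)^{n+j}}{2^{j+1}}$$
is an integer. The $j$th term is homogeneous of degree $n+3j$, which equals
$2a-1$ exactly when $j=\alpha(m)-1$. For this $j$ we have $n+j=2m-1$ and
$a-j=m$, so the coefficient is
$$\pm\frac{1}{2^{\alpha(m)}}\binom{2m-1}{m}
=\pm\frac{1}{2^{\alpha(m)+1}}\binom{2m}{m}.$$
This is not an integer, because the exponent of $2$ in $\binom{2m}m$ is
$\alpha(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonembedding}]
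Let $\P^s\subset\R^{2n+1}$ be a smooth embedding with normal bundle $\nu$. Then
$\nu\oplus(s+1)\xi$ is trivial of rank $2n+2$. The zero section
$\P^s\to T(\nu)$ is null-homotopic, since it factors through the
Pontryagin--Thom collapse $\R^{2n+1}\to T(\nu)$.

\medskip
(a) If $s=2a$, the bundle $\beta=\nu\oplus\xi$ contradicts
Proposition~\ref{key}, because its zero section factors through $T(\nu)$.

\medskip
(b) If $s=2a-1=2m+1$, then $\nu$ has rank $k=2m-4$. Here $k\ge8$ is divisible
by $4$, and $s=k+5$. The bundle $\nu$ lifts the map $\P^{2a}\to BO$ classifying
$-2a\xi$ to $BO(k)$ over $\P^{2a-1}$. The obstruction to extending the lift
across the top cell lies in the group
\begin{equation}\label{stiefel}
\pi_{k+5}(O/O(k))=0,
\end{equation}
whose vanishing is checked below. So $\nu$ extends to a bundle $\beta$ over
$\P^{2a}$ with $\beta\oplus2a\xi$ stably trivial. As its rank exceeds $2a$, this
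sum is trivial, and (i) holds.

The zero section of $\beta$ is null-homotopic on $\P^{2a-1}$, so up to homotopy
it factors through a map $S^{2a}\to T(\beta)$. This map has finite order
stably, because $\beta$ is orientable and so $T(\beta)$ has the rational
homology of $S^k$, with $k\ne2a$. Since $MU^*(S^{2a})$ is torsion-free, (ii)
holds too. This again contradicts Proposition~\ref{key}.
\end{proof}

Equation~(\ref{stiefel}) is classical (see~\cite{Paechter}), and takes only a
few lines to verify. The standard map from $\P_k=\P^\infty/\P^{k-1}$ to
$O/O(k)$ is $2k$-connected~\cite{James}. As $k\ge8$, the group in question is
therefore the stable homotopy group $\pi^s_{k+5}(\P_k)$. The stable stems
$\pi^s_0,\dots,\pi^s_5$ are $\Z,\Z/2,\Z/2,\Z/24,0,0$. So in total degree $k+5$
the spectral sequence $E^2_{i,j}=\widetilde H_i(\P_k;\pi^s_j)$ has just four
nonzero groups,
$$E^2_{k+5,0},\qquad E^2_{k+4,1},\qquad E^2_{k+3,2},\qquad E^2_{k+2,3},$$
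each of order $2$. The differential $d^2$ is the dual of $\mathrm{Sq}^2$
followed by multiplication by the Hopf class $\eta$, and $\eta^3\ne0$. Since
$4$ divides $k$, $\mathrm{Sq}^2$ is nonzero on $H^{k+2}(\P_k;\Z/2)$ and on
$H^{k+3}(\P_k;\Z/2)$. Hence $d^2$ is injective on the first two groups, and the
last two consist of boundaries.

\section{Relation to earlier work}\label{relation}
The plan of passing through the level and then applying Haefliger's theorem is
that of~\cite{GL}. The bisector map of Section~\ref{bisectors} is a geometric
reading of their map $\Psi$, which they adapted from Berrick, Feder and
Gitler~\cite{BFG}. In that section we have only removed the intermediate
covering spaces.

Lemma~\ref{small} is a classical bound, usually proved with Stiefel--Whitney
classes (see~\cite{Crabb}). The use of polynomial multiplication in this
subject goes back to Hopf. The monotonicity of the level was used by
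Gonz\'alez~\cite{G}. That paper and~\cite{GL2} later added the values
$r=3,5,10$ to Theorem~\ref{mainT}; we do not treat these additions.

The statement of Proposition~\ref{nonembedding} is known. Part~(b) holds even
for immersions, and goes back to the work of Adem and Gitler with secondary
operations~\cite{AG}. Part~(a) is due to Astey~\cite{Astey}. So is the idea
behind~(\ref{relationeq}), which is to tensor with a line bundle and use the
vanishing of the normal Euler class in cobordism. To see that his obstruction
is nonzero, Astey relies on the calculation of Davis~\cite{Davis}. That
calculation determines, in a range of degrees, generators and relations for the
$BP\langle2\rangle$-cohomology of a product of two projective spaces. Recent
work at odd primes~\cite{Minowa} still follows this method.

The simplification offered here is to bypass that calculation. The ring $R$ and
one coefficient of a geometric series detect the obstruction for all $m$ at
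once, and the same computation yields part~(b). We have not found this argument
in the literature, although its algebraic ingredients are familiar. The curve
of Lemma~\ref{cubic} and the cubic satisfied by its points of order two appear
in Rezk's work on power operations~\cite{Rezk}. The passage to a ring in which
the cubic splits is modelled on Drinfeld's level structures, as used
in~\cite{HKR}.

\end{document}
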